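\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{xcolor}
\usepackage[colorlinks,allcolors=blue!50!black]{hyperref}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\poly}{\Pi}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\proj}{proj}
\renewcommand{\div}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}

\begin{document}
\title[Projected gradients and approximation in the ball]{Projected gradients and simultaneous approximation in the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Figueroa's theorem on the simultaneous polynomial approximation of a function and its gradient in the unit ball with weight $(1-\norm{x}^2)^\alpha$, $\alpha>-1$.
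An integration by parts shows that the weighted $\LL^2$ projection of a gradient onto polynomials is curl-free.
Its potential is the Sobolev orthogonal projection, and both error bounds then follow from a Poincar\'e inequality.
No structure theory of Sobolev orthogonal polynomials is needed.
The constants are explicit and, in dimension two or higher, depend on neither the dimension nor the weight.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Purpose}
Fix a dimension $d\geq1$ and a parameter $\alpha>-1$.
On the open Euclidean unit ball $B^d\subset\Real^d$ consider the weight $W_\alpha(x):=(1-\norm{x}^2)^\alpha$ and the space $\LL^2_\alpha$ with inner product $\langle u,v\rangle_\alpha:=\int_{B^d}u\,\overline{v}\,W_\alpha$ and norm $\norm{\cdot}_\alpha$.
We write $\HH^m_\alpha$ for the space of functions whose weak derivatives of orders $0,\dotsc,m$ lie in $\LL^2_\alpha$, and $\poly^d_N$ for the polynomials of total degree at most $N$.
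Let $S^{\alpha,1}_N\colon\HH^1_\alpha\to\poly^d_N$ be the orthogonal projector for the inner product
\begin{equation}\label{IP}
\langle u,v\rangle_{\alpha,1}:=\langle\nabla u,\nabla v\rangle_\alpha+\frac{\langle u,1\rangle_\alpha\,\overline{\langle v,1\rangle_\alpha}}{\langle1,1\rangle_\alpha}.
\end{equation}

Figueroa \cite[Cor.~4.7]{Figueroa:2023} proved that, for every integer $m\geq1$, there is a constant $C=C(d,\alpha,m)$ such that every $u\in\HH^m_\alpha$ satisfies
\begin{subequations}\label{simultaneous}
\begin{align}
\label{simultaneous-L2}
\norm{u-S^{\alpha,1}_Nu}_\alpha&\leq C\,N^{-m}\norm{\nabla^mu}_\alpha&&\text{for }N\geq\max(m-1,1),\\
\label{simultaneous-H1}
\norm{\nabla u-\nabla S^{\alpha,1}_Nu}_\alpha&\leq C\,N^{1-m}\norm{\nabla^mu}_\alpha&&\text{for }N\geq m-1.
\end{align}
\end{subequations}
Our aim is a simpler proof of this theorem, for the same projector and the same ranges of all the parameters (Corollary~\ref{cor:main}).
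It shows in addition that one can take $C=2\,(m-1)!$ whenever $d\geq2$.

The proof consists in integrating by parts against two kinds of polynomial vector fields tangent to the unit sphere.
Let $S^\alpha_n$ be the $\LL^2_\alpha$-orthogonal projector onto $\poly^d_n$.
Fields built from the curl of $S^\alpha_{N-1}\nabla u$ show that this curl vanishes, which gives
\begin{equation}\label{commutation}
\nabla S^{\alpha,1}_Nu=S^\alpha_{N-1}\nabla u
\end{equation}
(Lemma~\ref{lem:commutation}).
Thus the gradient of the error is orthogonal to \emph{all} polynomial fields of degree at most $N-1$, and not only to the gradients among them.
The fields $(I-xx^\top)\nabla p$ then show that the error itself is $\LL^2_\alpha$-orthogonal to $\poly^d_{N-2}$, and that it is therefore smaller than its gradient by a factor of order $N^{-1}$ (Lemma~\ref{lem:Poincare}).

\subsection{Related results}
The only earlier proof of \eqref{simultaneous} for all $d$ and $\alpha$ that we know of is the one in \cite{Figueroa:2023}.
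It splits the spaces of orthogonal polynomials for \eqref{IP} into spherical harmonics and images of a second-order operator (Lem.~3.8 there), derives weak and strong Sturm--Liouville problems for them (Th.~3.11 and Th.~3.14) and compares the Sobolev and Lebesgue expansions term by term (Prop.~4.4 and Lem.~4.5).
It also uses the density of smooth functions in $\HH^m_\alpha$ and an equivalence of norms on that space.
None of these steps is needed here.

Several of our intermediate statements do appear in \cite{Figueroa:2023}.
In particular, \eqref{commutation} is obtained in \cite[Lem.~5.2]{Figueroa:2023}, as a consequence of the decomposition just mentioned, and \cite[Rem.~5.3]{Figueroa:2023} points out that it yields some of the approximation results.
The orthogonality of the error to $\poly^d_{N-2}$ can be read off the proof of \cite[Lem.~4.5]{Figueroa:2023}.
What we contribute are direct proofs of these two facts, each a few lines long.
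For part~(i) of Lemma~\ref{lem:Poincare} we keep the standard Bessel-inequality argument used in \cite[Th.~2.4]{Figueroa:2023}.

When $d=1$, integrating a truncated expansion of the derivative is a classical way of producing simultaneous approximants; see Xu \cite{Xu:2018} for Jacobi weights.
Our argument carries this device over to the ball, where the existence of a primitive has to be proved.
For smooth $u$ its existence also follows by applying to $\nabla u$ the weight-shifting identity $\partial_iS^\alpha_n=S^{\alpha+1}_{n-1}\partial_i$ of \cite[Prop.~3.2]{Figueroa:2017} and \cite[Lem.~3.1]{PinarXu:2018}.
The computation in Lemma~\ref{lem:commutation} adapts the integration by parts behind that identity so that only one derivative of $u$ is involved.

Li and Xu \cite{LiXu:2014} proved simultaneous approximation bounds in the unweighted ball, including higher derivatives and $\LL^p$ norms.
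Marriaga, P\'erez, Pi\~nar and Recarte \cite{MPPR:2023} obtained commutation relations and error bounds for a weighted inner product whose lower-order term is a point evaluation.
Both works use explicit orthogonal bases.
Explicit bases of polynomial fields that are normal or tangent to the boundary of the disk have been constructed by Olver \cite{Olver:2026}.

\subsection{Conventions and outline}
All our operators commute with complex conjugation, and all our squared norms are sums of those of the real and imaginary parts, so we may take functions to be real-valued.
Projectors act entrywise on vectors and tensors, whose inner products are sums over all entries.
We set $\poly^d_n=\{0\}$ and $S^\alpha_n=0$ for $n<0$, read $N^0$ as $1$ even if $N=0$, and abbreviate
\begin{equation*}
E_n(f):=\norm{f-S^\alpha_nf}_\alpha.
\end{equation*}
The coordinate vectors are $e_1,\dotsc,e_d$, and $W_\beta:=(1-\norm{x}^2)^\beta$ for any real $\beta$.

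Section~\ref{sec:OP} contains the integration-by-parts formula and the Poincar\'e inequality.
We prove \eqref{commutation} in Section~\ref{sec:SOP} and \eqref{simultaneous} in Section~\ref{sec:approximation}.
Section~\ref{sec:miscellanea}, which is not needed for \eqref{simultaneous}, recovers the other error bounds for $S^{\alpha,1}_N$ in \cite{Figueroa:2023} and treats higher derivatives.

\section{Lebesgue orthogonal polynomials}\label{sec:OP}

Call a vector field $F\in[\HH^1_\alpha]^d$ \emph{tangential} if $x\cdot F=W_1\,g$ for some $g\in\LL^2_\alpha$.
For such a field,
\begin{equation}\label{weighted-div}
\div(W_\alpha F)=W_\alpha\,(\div F-2\alpha g).
\end{equation}

\begin{proposition}\label{pro:IBP}
If $v\in\HH^1_\alpha$ and $F$ is tangential, then
\begin{equation*}
\langle\nabla v,F\rangle_\alpha=-\int_{B^d}v\,\div(W_\alpha F).
\end{equation*}
\end{proposition}
\begin{proof}
Take a smooth $\eta$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$, and put $t=kW_1$ with $k>0$.
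As $\eta(t)$ is smooth and compactly supported in $B^d$, with gradient $-2k\,\eta'(t)\,x$,
\begin{equation*}
\int_{B^d}\eta(t)\,\div(v\,W_\alpha F)=2\int_{B^d}t\,\eta'(t)\,v\,g\,W_\alpha.
\end{equation*}
Both $v\,g\,W_\alpha$ and $\div(v\,W_\alpha F)=W_\alpha\nabla v\cdot F+v\div(W_\alpha F)$ are integrable, by \eqref{weighted-div} and the Cauchy--Schwarz inequality.
As $k\to\infty$, $\eta(t)\to1$ and $t\,\eta'(t)\to0$ pointwise and boundedly, so dominated convergence gives the claim.
\end{proof}

Let $\mathcal V^\alpha_n$ be the $\LL^2_\alpha$-orthogonal complement of $\poly^d_{n-1}$ in $\poly^d_n$ and $\proj^\alpha_n$ the orthogonal projector onto it.
Since $W_\alpha$ is integrable, the Weierstrass theorem gives $\LL^2_\alpha=\bigoplus_{n\geq0}\mathcal V^\alpha_n$.
Set
\begin{equation*}
\lambda_n:=n(n+d+2\alpha)\quad\text{and}\quad\kappa:=\min(1,d+2\alpha+1)>0.
\end{equation*}
Then $0=\lambda_0<\lambda_1<\dotsb$ and $\lambda_n\geq\kappa n^2$.
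The matrix $A(x):=I-xx^\top$ satisfies $0\leq A\leq I$ in $B^d$, so the symmetric form
\begin{equation*}
b(v,w):=\langle\nabla v,A\nabla w\rangle_\alpha
\end{equation*}
satisfies $0\leq b(v,v)\leq\norm{\nabla v}_\alpha^2$ on $\HH^1_\alpha$.
The next statement is the weak form of the classical differential equation for $\mathcal V^\alpha_n$ \cite[Sec.~5.2]{DunklXu:2014}; we include the usual proof.

\begin{proposition}\label{pro:SL}
If $v\in\HH^1_\alpha$ and $p\in\mathcal V^\alpha_n$, then $b(v,p)=\lambda_n\langle v,p\rangle_\alpha$.
\end{proposition}
\begin{proof}
Write $\Theta:=x\cdot\nabla$.
For $f\in\HH^2_\alpha$, the field $A\nabla f=\nabla f-(\Theta f)\,x$ is tangential with $g=\Theta f$.
By Proposition~\ref{pro:IBP} and \eqref{weighted-div},
\begin{equation}\label{Green}
b(v,f)=\langle v,\mathcal L^{(\alpha)}f\rangle_\alpha,\quad\text{where}\quad\mathcal L^{(\alpha)}:=-\Delta+\Theta(\Theta+d+2\alpha).
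\end{equation}
So $\mathcal L^{(\alpha)}$ is symmetric on polynomials.
It maps each $\poly^d_k$ into itself, and hence also $\mathcal V^\alpha_n$ into itself.
As $\Theta$ multiplies each monomial by its degree, $\mathcal L^{(\alpha)}p-\lambda_np$ lies in $\poly^d_{n-1}\cap\mathcal V^\alpha_n=\{0\}$.
\end{proof}

\begin{lemma}\label{lem:Poincare}
Let $v\in\HH^1_\alpha$ and let $n$ be an integer.
\begin{enumerate}
\item[(i)] If $n\geq1$, then $E_{n-1}(v)\leq\lambda_n^{-1/2}\norm{\nabla v}_\alpha$.
\item[(ii)] If $S^\alpha_0v=0$ and $S^\alpha_n\nabla v=0$, then $S^\alpha_{n-1}v=0$ and $\norm{v}_\alpha\leq\lambda_{\max(n,1)}^{-1/2}\norm{\nabla v}_\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $v_k:=\proj^\alpha_kv$.
By Proposition~\ref{pro:SL}, for every $M\geq0$,
\begin{equation*}
0\leq b(v-S^\alpha_Mv,v-S^\alpha_Mv)=b(v,v)-\sum_{k=0}^M\lambda_k\norm{v_k}_\alpha^2.
\end{equation*}
Hence $\lambda_nE_{n-1}(v)^2\leq\sum_{k\geq n}\lambda_k\norm{v_k}_\alpha^2\leq\norm{\nabla v}_\alpha^2$, which is (i).

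In (ii), $v_0=0$ by hypothesis.
For $1\leq k\leq n-1$ the field $A\nabla v_k$ has degree at most $n$, so
\begin{equation*}
\lambda_k\norm{v_k}_\alpha^2=\langle\nabla v,A\nabla v_k\rangle_\alpha=0.
\end{equation*}
Thus $v_k=0$ for all $k<\max(n,1)$, and (i) gives the bound.
\end{proof}

\section{Sobolev orthogonal projectors}\label{sec:SOP}

We now identify $S^{\alpha,1}_Nu$ as the potential of the projected gradient that has the same weighted mean as $u$.

\begin{lemma}\label{lem:commutation}
Let $u\in\HH^1_\alpha$ and $N\geq0$. Then
\begin{equation*}
\nabla S^{\alpha,1}_Nu=S^\alpha_{N-1}\nabla u\quad\text{and}\quad S^\alpha_0(u-S^{\alpha,1}_Nu)=0.
\end{equation*}
\end{lemma}
\begin{proof}
Let $G:=S^\alpha_{N-1}\nabla u$.
Fix $i,j\in\{1,\dotsc,d\}$ and put $q:=\partial_iG_j-\partial_jG_i\in\poly^d_{N-2}$ and $\psi:=W_{\alpha+1}\,q$.
Consider the field
\begin{align*}
F&:=W_\alpha^{-1}\,(\partial_j\psi\,e_i-\partial_i\psi\,e_j)\\
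&\phantom{:}=W_1\,(\partial_jq\,e_i-\partial_iq\,e_j)-2(\alpha+1)\,q\,(x_je_i-x_ie_j).
\end{align*}
The first expression shows that $\div(W_\alpha F)=0$.
The second shows that $F\in[\poly^d_{N-1}]^d$ and, since $x\cdot(x_je_i-x_ie_j)=0$, that $F$ is tangential.
Therefore
\begin{equation*}
0=\langle\nabla u,F\rangle_\alpha=\langle G,F\rangle_\alpha=\int_{B^d}(G_i\,\partial_j\psi-G_j\,\partial_i\psi)=\int_{B^d}q^2\,W_{\alpha+1}.
\end{equation*}
Here the first equality is Proposition~\ref{pro:IBP}, the second is the definition of $G$, and the last is Proposition~\ref{pro:IBP} for the tangential fields $W_1q\,e_j$ and $W_1q\,e_i$.
So $q=0$; that is, $G$ is curl-free.

Consequently $p(x):=c+\int_0^1x\cdot G(tx)\dd t$ is a member of $\poly^d_N$ with $\nabla p=G$.
Choose the constant $c$ so that $\langle u-p,1\rangle_\alpha=0$.
For every $h\in\poly^d_N$ we then have $\langle u-p,h\rangle_{\alpha,1}=\langle\nabla u-G,\nabla h\rangle_\alpha=0$, which means that $p=S^{\alpha,1}_Nu$.
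\end{proof}

\section{Approximation results}\label{sec:approximation}

The two lemmas give bounds in terms of the best approximation error of the gradient, and iterating one of them gives \eqref{simultaneous}.

\begin{thm}\label{thm:approximation}
Let $u\in\HH^1_\alpha$ and $N\geq0$. Then
\begin{align}
\label{H1-error}\norm{\nabla u-\nabla S^{\alpha,1}_Nu}_\alpha&=\norm{u-S^{\alpha,1}_Nu}_{\alpha,1}=E_{N-1}(\nabla u),\\
\label{L2-error}\norm{u-S^{\alpha,1}_Nu}_\alpha&\leq\lambda_{\max(N-1,1)}^{-1/2}\,E_{N-1}(\nabla u),\\
\label{Jackson}E_N(u)&\leq\lambda_{N+1}^{-1/2}\,E_{N-1}(\nabla u).
\end{align}
\end{thm}
\begin{proof}
Let $v:=u-S^{\alpha,1}_Nu$.
By Lemma~\ref{lem:commutation}, $S^\alpha_0v=0$ and $\nabla v=\nabla u-S^\alpha_{N-1}\nabla u$, whence \eqref{H1-error}.
Part~(ii) of Lemma~\ref{lem:Poincare} with $n=N-1$ gives \eqref{L2-error}.
Part~(i) with $n=N+1$ gives \eqref{Jackson}, because $E_N(u)=E_N(v)$.
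\end{proof}

\begin{corollary}\label{cor:main}
Let $d\geq1$, $\alpha>-1$, $m\geq1$ and $u\in\HH^m_\alpha$.
Then, for all $N\geq m-1$,
\begin{equation}\label{main-H1}
\norm{\nabla u-\nabla S^{\alpha,1}_Nu}_\alpha\leq\frac{(m-1)!}{\kappa^{(m-1)/2}}\,N^{1-m}\norm{\nabla^mu}_\alpha
\end{equation}
and, for all $N\geq\max(m-1,1)$,
\begin{equation}\label{main-L2}
\norm{u-S^{\alpha,1}_Nu}_\alpha\leq\frac{2\,(m-1)!}{\kappa^{m/2}}\,N^{-m}\norm{\nabla^mu}_\alpha.
\end{equation}
Here $\kappa=\min(1,d+2\alpha+1)$, which equals $1$ if $d\geq2$.
\end{corollary}
\begin{proof}
Let $1\leq j\leq m-1$.
Then $N-j\geq0$, so \eqref{Jackson} applies with this degree to each entry of $\nabla^ju$.
As $N-j+1\geq N/j$, we obtain
\begin{equation}\label{step}
E_{N-j}(\nabla^ju)\leq\frac{j}{\sqrt\kappa\,N}\,E_{N-j-1}(\nabla^{j+1}u).
\end{equation}
Start from \eqref{H1-error}, chain these $m-1$ inequalities and use $E_{N-m}(\nabla^mu)\leq\norm{\nabla^mu}_\alpha$; the result is \eqref{main-H1}.
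Then \eqref{main-L2} follows from \eqref{L2-error} and $\max(N-1,1)\geq N/2$.
\end{proof}

\section{Further results and conclusion}\label{sec:miscellanea}

\subsection{Bounds in terms of other best approximation errors}
On the way to \eqref{simultaneous}, three other bounds on $u-S^{\alpha,1}_Nu$ are proved in \cite{Figueroa:2023}.
That of \cite[Th.~4.6]{Figueroa:2023} is \eqref{L2-error} for $N\geq2$ with the larger constant $\lambda_{N+1}^{-1/2}+\lambda_{N-1}^{-1/2}$.
The remaining two make up \cite[Th.~4.2]{Figueroa:2023} and are recovered as follows.

\begin{proposition}
If $u\in\HH^2_\alpha$ and $N\geq1$, then
\begin{equation*}
\norm{u-S^{\alpha,1}_Nu}_{\alpha,1}\leq\lambda_N^{-1/2}\inf_{p\in\poly^d_N}\norm{\nabla^2u-\nabla^2p}_\alpha.
\end{equation*}
If $u\in\HH^3_\alpha$, $N\geq2$ and $w:=\mathcal L^{(\alpha-1)}u+2S^\alpha_0(\Theta u)$, with the operators defined as in \eqref{Green}, then
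\begin{equation*}
\norm{u-S^{\alpha,1}_Nu}_{\alpha,1}\leq\frac{\norm{w-S^{\alpha,1}_Nw}_{\alpha,1}}{(N+1)(N+d+2\alpha-1)}.
\end{equation*}
\end{proposition}
\begin{proof}
The first bound follows from \eqref{H1-error} and from \eqref{Jackson} applied to $\nabla u$, because the entries of $\nabla^2p$ lie in $\poly^d_{N-2}$.

For the second, $\partial_i\Theta=(\Theta+1)\partial_i$ gives $\partial_iw=(\mathcal L^{(\alpha)}+d+2\alpha-1)\partial_iu$.
By \eqref{Green} and Proposition~\ref{pro:SL}, $\proj^\alpha_n\mathcal L^{(\alpha)}f=\lambda_n\proj^\alpha_nf$ for $f\in\HH^2_\alpha$.
Hence
\begin{equation*}
\proj^\alpha_n\nabla w=(n+1)(n+d+2\alpha-1)\proj^\alpha_n\nabla u.
\end{equation*}
The factor is positive and increasing for $n\geq2$.
Sum the squared norms over $n\geq N$ and apply \eqref{H1-error} to both $u$ and $w$.
\end{proof}

\subsection{Higher derivatives}
For an integer $s\geq1$, let $Q^s_N\colon\HH^s_\alpha\to\poly^d_N$ be the orthogonal projector for the inner product
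\begin{equation*}
(u,v)\mapsto\langle\nabla^su,\nabla^sv\rangle_\alpha+\sum_{k=0}^{s-1}\langle S^\alpha_0\nabla^ku,S^\alpha_0\nabla^kv\rangle_\alpha,
\end{equation*}
so that $Q^1_N=S^{\alpha,1}_N$.
Bounds of the following kind are proved in \cite{LiXu:2014} for $\alpha=0$ and in \cite{Xu:2018} for $d=1$.
An approach to high-order weighted projectors through Sturm--Liouville problems was announced in \cite{Figueroa:2019}.

\begin{proposition}
Let $1\leq s\leq m$.
There is a constant $C=C(m,\kappa)$ such that, for all $u\in\HH^m_\alpha$, $N\geq\max(m-1,1)$ and $0\leq k\leq s$,
\begin{equation*}
\norm{\nabla^k(u-Q^s_Nu)}_\alpha\leq C\,N^{k-m}\norm{\nabla^mu}_\alpha.
\end{equation*}
\end{proposition}
\begin{proof}
The tensor $G:=S^\alpha_{N-s}\nabla^su$ is symmetric.
By Lemma~\ref{lem:commutation}, applied to the entries of $\nabla^{s-1}u$, fixing $s-1$ of its indices leaves a gradient.
Hence $\nabla G$ is symmetric too, and so is every $\nabla^lG$.
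We may thus prescribe $\nabla^{s+l}p(0)=\nabla^lG(0)$ for all $l\geq0$ to obtain $p\in\poly^d_N$ with $\nabla^sp=G$.
Adjusting the homogeneous parts of $p$ of degrees $s-1,\dotsc,0$, in this order, we arrange that $v:=u-p$ satisfies $S^\alpha_0\nabla^kv=0$ for $k<s$.
Then $v$ is orthogonal to $\poly^d_N$ in the above inner product, so $p=Q^s_Nu$.

Now $\norm{\nabla^sv}_\alpha=E_{N-s}(\nabla^su)$, and \eqref{step} settles the case $k=s$.
Starting from $S^\alpha_{N-s}\nabla^sv=0$, Lemma~\ref{lem:Poincare}(ii) gives, successively for $k=s,\dotsc,1$,
\begin{equation*}
S^\alpha_{N-2s+k-1}\nabla^{k-1}v=0\quad\text{and}\quad\norm{\nabla^{k-1}v}_\alpha\leq\lambda_{\max(N-2s+k,1)}^{-1/2}\norm{\nabla^kv}_\alpha.
\end{equation*}
As $\max(N-2s+k,1)\geq N/(2s)$, the other cases follow.
\end{proof}

\subsection{Conclusion}
The bounds \eqref{simultaneous} rest on two properties of the Lebesgue projectors $S^\alpha_n$: they send gradients to gradients, and their errors obey a Poincar\'e inequality with a constant of order $n^{-1}$.
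Both come from the single formula of Proposition~\ref{pro:IBP}.
The description of the Sobolev orthogonal polynomials in \cite{Figueroa:2023} is of independent interest, but the approximation theorem does not depend on it.

\end{document}
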